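\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\def\A{\mathbb{A}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\orb{\mathrm{orb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main-thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Quasi-projective even Artin groups]
{A short proof of the classification of quasi-projective even Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F36, 14F35; Secondary: 14H30, 20E22}

\begin{document}

\begin{abstract}
Blasco-Garc\'ia and Cogolludo-Agust\'in determined which even Artin groups are
fundamental groups of smooth quasi-projective varieties. We give a short proof of their
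theorem. One homomorphism to a wreath product settles all subgraphs with three vertices,
and a second one reduces the rest of the classification to that case. No Alexander matrix
is computed and no earlier partial classification is used.
\end{abstract}

\maketitle

\section*{Introduction}

Serre's question asks which groups are \emph{quasi-projective}, meaning isomorphic to the
fundamental group of a smooth connected complex quasi-projective variety. For Artin groups,
Kapovich and Millson~\cite{KM} found infinitely many negative examples. Dimca, Papadima and
Suciu~\cite[Thm.~11.7]{DPS} showed that the only quasi-projective right-angled Artin groups
are the products of free groups. Artal, Cogolludo-Agust\'in and Matei~\cite{ACM-artin}
obtained both obstructions and realizations for even Artin groups, and Blasco-Garc\'ia and
Cogolludo-Agust\'in~\cite{BC} completed the even case.

To state their result, write $\overline K_r$ for the edgeless graph on $r$ vertices,
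$S_{2\ell}$ for a single edge labeled $2\ell$, and $T(4,4,2)$ for the triangle labeled
$4,4,2$. The \emph{$2$-join} of a family of labeled graphs is formed from their disjoint
union by adding an edge labeled $2$ between any two vertices of different members.

\begin{main-thm}[{\cite[Thm.~1]{BC}}]\label{thm-qp}
For a finite simple graph $\Gamma$ with even labels, these conditions are equivalent:
\begin{enumerate}
\item the Artin group $\A_\Gamma$ is quasi-projective;
\item $\Gamma$ is a $2$-join of graphs of the forms $\overline K_r$, $S_{2\ell}$
and $T(4,4,2)$.
\end{enumerate}
When they hold, $\A_\Gamma\cong\pi_1(\PP^2\setminus\cC)$ for some plane curve $\cC$.
\end{main-thm}

The difficult implication is $(1)\Rightarrow(2)$. The proof in~\cite{BC} takes the
right-angled case from~\cite{DPS} and the remaining non-complete graphs
from~\cite{ACM-artin}. It then computes presentations and Alexander matrices for a family
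of finite index subgroups, and excludes five kinds of triangles and three graphs on four
vertices, each with its own pair of ideals.

The proof given here treats all labels at once, missing edges included. Its one deep
ingredient is Arapura's general theorem on pencils~\cite{Arapura}, on which~\cite{BC} also
rests. Given three vertices $a,b,c$, we map $\A_\Gamma$ onto a virtually free group $Q$
generated by the images of $a$ and $b$. On a finite cover this map factors through a
pencil, and an Artin relation forces $c$ to come from the fundamental group of the fiber.
That group is finitely generated, and it follows that an explicit two-generator subgroup
of $Q$ has finite index. This determines the possible labels. The argument applies to any
retract of a quasi-projective group, so it can be used a second time, inside a subgroup of
index two, to split off each copy of $T(4,4,2)$.

Several ingredients are borrowed. The passage from free quotients to pencils belongs to
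the work of Arapura, Bauer and Catanese~\cite{Arapura,Bauer,Catanese}. Exploiting commuting
elements in the orbifold group of a pencil is a familiar device for K\"ahler groups;
compare~\cite{Py}. The closest argument we know is that of Liu and Xu~\cite{LX} for a
different family, the weighted right-angled Artin groups. They play the finite generation
of the fiber group against a Fox calculus estimate in positive characteristic, and then
pass to a double cover. Our subgroup of index two is one of the co-cyclic subgroups
of~\cite{BC}, and the realization of the groups follows~\cite{ACM-artin,BC}. What we have
not found elsewhere is the use of the two homomorphisms in Theorems~\ref{thm-three}
and~\ref{thm-four}, which replace the case analysis.

The second result of~\cite{BC} takes only a few more lines, so we include it.

\begin{main-thm}[{\cite[Thm.~2]{BC}}]\label{thm-kpi1}
Every quasi-projective even Artin group is the fundamental group of an aspherical smooth
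connected quasi-projective variety.
\end{main-thm}

Section~\ref{sec-settings} fixes notation and states the general results we quote.
Section~\ref{sec-prelim} derives from them an obstruction to quasi-projectivity, which
Section~\ref{sec-graphs} applies to graphs. Section~\ref{sec-proofs} finishes the proofs of
both theorems, and Section~\ref{sec-example} illustrates the method.

\section{Settings and definitions}\label{sec-settings}

\subsection{Artin groups}
Let $\Gamma$ be a finite simple graph with vertex set $V$, each edge $\{a,b\}$ carrying an
even label $m_{ab}\geq 2$. If $a\neq b$ are not adjacent we set $m_{ab}=\infty$, and we call
this a label too. We adopt the conventions $2\cdot\infty=\infty$, $\ZZ_\infty=\ZZ$, and
$g^\infty=1$ for every group element $g$. The \emph{even Artin group} of $\Gamma$ is
\[
\A_\Gamma=\langle\, V \mid (ab)^{\ell}=(ba)^{\ell}\ \text{ whenever } m_{ab}=2\ell \,\rangle .
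\]
The group of a $2$-join is the direct product of the groups of its members.

A group $B$ is a \emph{retract} of $G$ if there are homomorphisms $s\colon B\to G$ and
$r\colon G\to B$ with $rs=\mathrm{id}_B$. We then regard $B$ as a subgroup of $G$. Two
features of the relation $(ab)^\ell=(ba)^\ell$ will be needed.
\begin{itemize}
\item[(E1)] It holds trivially when either letter is replaced by $1$. Hence the Artin group
of an induced subgraph is a retract of $\A_\Gamma$: send the other vertices to~$1$.
\item[(E2)] It implies that $(ab)^\ell$ commutes with $b$, because
$b(ab)^\ell=(ba)^\ell b$.
\end{itemize}

\subsection{Quasi-projective groups}
A finite covering space of a smooth quasi-projective variety is again such a variety. Thus
quasi-projectivity passes to subgroups of finite index. Quasi-projective groups are
finitely generated.

Let $X$ be smooth, connected and quasi-projective. A \emph{pencil} on $X$ is a surjective
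morphism $f\colon X\to C$ to a smooth curve, with connected generic fiber. We make $C$ an
orbifold by giving each $t\in C$ the greatest common divisor of the multiplicities in the
divisor $f^*(t)$. The following is the usual homotopy sequence of a fibration, corrected
for multiple fibers.

\begin{prop}[{\cite[Lemma~3]{CKO}; see also \cite[\S2]{LX}}]\label{prop-exact}
For a pencil $f\colon X\to C$ with generic fiber $Y$, the sequence
$\pi_1(Y)\to\pi_1(X)\to\pi_1^{\orb}(C)\to 1$ is exact.
\end{prop}

By uniformization, $\pi_1^{\orb}(C)$ is either virtually abelian or \emph{Fuchsian}, that
is, isomorphic to a discrete subgroup of $\PSL_2(\RR)$ \cite[\S2]{Scott}. Every abelian
subgroup of a Fuchsian group is cyclic \cite[\S2.3]{Katok}.

\subsection{Characteristic varieties}
The first characteristic variety of $G=\pi_1(X)$ is the Zariski closed set
\[
V_1(G)=\{\rho\in\Hom(G,\CC^*)\mid H^1(G,\CC_\rho)\neq 0\}.
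\]
We need only the following part of Arapura's theorem \cite[Thm.~V.1.6]{Arapura}; see also
\cite[Thm.~3.6]{Dimca} and~\cite{ACM-char}.

\begin{thm}\label{thm-arapura}
Every irreducible component of $V_1(G)$ that has positive dimension and contains the trivial
character equals $f^*\Hom(\pi_1(C),\CC^*)$ for some pencil $f\colon X\to C$.
\end{thm}

\section{Preliminaries}\label{sec-prelim}

\subsection{Free quotients}
We begin with a standard consequence of the results just quoted.

\begin{lem}\label{lem-free}
Let $\phi\colon G\to F$ be a surjection from a quasi-projective group to a non-abelian free
group. Then $G$ has a finitely generated normal subgroup $N\subset\ker\phi$ such that $G/N$
is Fuchsian.
\end{lem}

\begin{proof}
Let $n\geq 2$ be the rank of $F$. Every character $\rho$ of $F$ has
$\dim H^1(F,\CC_\rho)\geq n-1>0$, and $H^1(F,\CC_\rho)$ injects into
$H^1(G,\CC_{\rho\phi})$ because $\phi$ is onto. So the $n$-dimensional torus
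$\phi^*\Hom(F,\CC^*)$ lies in $V_1(G)$. By Theorem~\ref{thm-arapura} it lies in
$f^*\Hom(\pi_1(C),\CC^*)$ for some pencil $f$.

Let $N\subset G$ be the image of the fundamental group of the generic fiber. It is finitely
generated, and by Proposition~\ref{prop-exact} it is normal with $G/N\cong\pi_1^{\orb}(C)$.
Characters pulled back from $C$ are trivial on $N$. Therefore every character of $F$ is
trivial on $\phi(N)$, that is, $\phi(N)\subset[F,F]$. A finitely generated normal subgroup
of infinite index in a free group is trivial \cite[\S I.3]{LS}, so $\phi(N)=1$. Finally,
$G/N$ maps onto $F$, so it is not virtually abelian and must be Fuchsian.
\end{proof}

\subsection{An obstruction from wreath products}
For a subgroup $H$ of a group $Q$, let $\ZZ[Q/H]$ be the free abelian group on the left
cosets, with $Q$ permuting the basis. Let $e$ be the basis element given by the coset $H$.
We view $\ZZ[Q/H]$ and $Q$ as subgroups of the wreath product
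\[
W(Q,H)=\ZZ[Q/H]\rtimes Q .
\]
For $g\in Q$ and an integer $n\geq 1$ we have
\[
(eg)^n=(e+g\cdot e+\dots+g^{n-1}\cdot e,\ g^n),\qquad
(ge)^n=(g\cdot e+\dots+g^{n}\cdot e,\ g^n).
\]
These agree exactly when $g^n\cdot e=e$. Thus
\begin{equation}\label{eq-wreath}
(ge)^n=(eg)^n\quad\Longleftrightarrow\quad g^n\in H .
\end{equation}

\begin{prop}\label{prop-obstruction}
Suppose that $Q$ has a non-abelian free subgroup of finite index. Let $G$ be
quasi-projective, and let $\psi\colon G\to W(Q,H)$ be a homomorphism whose projection
$\phi\colon G\to Q$ is onto. If there are commuting elements $c,z\in G$ such that
$\psi(c)=e$ and $\phi(z)$ has infinite order, then $H$ has finite index in $Q$.
\end{prop}

\begin{proof}
Let $F\subset Q$ be non-abelian free of finite index. The group $G_0=\phi^{-1}(F)$ is
quasi-projective and contains $c$. After replacing $z$ by a positive power, it contains $z$
as well. Apply Lemma~\ref{lem-free} to $G_0\to F$ to obtain $N$.

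The images of $c$ and $z$ in the Fuchsian group $G_0/N$ commute, so they generate a cyclic
group. The map from this cyclic group to $F$ induced by $\phi$ has infinite image, so it is
injective. As $\phi(c)=1$, we conclude that $c\in N$.

Since $N\subset\ker\phi$, the group $\psi(N)$ is a finitely generated subgroup of
$\ZZ[Q/H]$, and so it contains only finitely many basis elements. But $N$ is normal in
$G_0$, so $\psi(N)$ contains $\psi(gcg^{-1})=\phi(g)\cdot e$ for all $g\in G_0$. Hence the
orbit $F\cdot e$ is finite. Its stabilizer $F\cap H$ therefore has finite index in $F$, and
so in $Q$.
\end{proof}

\section{Irreducible factors of quasi-projective graphs}\label{sec-graphs}

\subsection{Subgraphs with 3 vertices}

\begin{thm}\label{thm-three}
Let $B$ be an even Artin group on three vertices. If $B$ is a retract of a quasi-projective
group, then its labels are, up to order,
\[
(2,2,m)\ \text{ with } 2\leq m\leq\infty,\qquad (2,4,4),\qquad\text{or}\qquad
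(\infty,\infty,\infty).
\]
In particular, by \textup{(E1)}, this holds for any three vertices of $\Gamma$ when
$\A_\Gamma$ is quasi-projective.
\end{thm}

\begin{proof}
Name the vertices so that $m_{ac}=2p$, $m_{bc}=2q$ and $m_{ab}=2\ell$ with
$p\leq q\leq\ell\leq\infty$. If $q=1$ or $p=\infty$ there is nothing to prove. So assume
$q\geq 2$ and $p<\infty$. We must show that $(p,q,\ell)=(1,2,2)$. Put
\[
Q=\langle\alpha,\beta\mid(\alpha\beta)^\ell=1\rangle
=\langle\beta\rangle*\langle\alpha\beta\rangle\cong\ZZ*\ZZ_\ell,
\qquad H=\langle\alpha^p,\beta^q\rangle .
\]
Since $\ell\geq 2$, the group $Q$ has a non-abelian free subgroup of finite index: $Q$
itself if $\ell=\infty$, and the kernel of the projection to $\ZZ_\ell$ otherwise. The map
$Q\to\ZZ$ with $\alpha\mapsto 1$, $\beta\mapsto-1$ shows that $\alpha$ has infinite order.

The assignment
\[
a\mapsto\alpha,\qquad b\mapsto\beta,\qquad c\mapsto e
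\]
defines a homomorphism $B\to W(Q,H)$. Indeed, $(\alpha\beta)^\ell=1=(\beta\alpha)^\ell$, and
the relations involving $c$ hold by~\eqref{eq-wreath}. Compose it with the retraction
$G\to B$ from a quasi-projective group $G$. By (E2) the element $z=(ac)^p\in B\subset G$
commutes with $c$, and its image in $Q$ is $\alpha^p$. Proposition~\ref{prop-obstruction}
now shows that $H$ has finite index in $Q$.

Killing $\beta^q$ maps $Q$ onto $\ZZ_q*\ZZ_\ell$, and maps $H$ onto a cyclic subgroup of
finite index. A free product of two non-trivial groups contains a non-abelian free group
unless both have order two. Hence $q=\ell=2$.

If $p=2$, then $H$ lies in the kernel of $Q\to H_1(Q;\ZZ_2)=\ZZ_2^2$. This kernel is a
torsion-free subgroup of index $4$ in $\ZZ*\ZZ_2$. It is therefore free, with Euler
characteristic $4\cdot(-\frac12)=-2$, so its rank is $3$. Two elements cannot generate a
subgroup of finite index in such a group, as one sees by abelianizing. Hence $p=1$.
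\end{proof}

\subsection{Subgraphs with 4 vertices}

\begin{thm}\label{thm-four}
Suppose that $\A_\Gamma$ is quasi-projective and that $u,a,b$ are vertices with
$m_{ua}=m_{ub}=4$ and $m_{ab}=2$. Then $m_{uc}=m_{ac}=m_{bc}=2$ for every other vertex $c$.
\end{thm}

\begin{proof}
Theorem~\ref{thm-three}, applied to $u,a,c$, gives $m_{uc},m_{ac}\in\{2,4\}$. Let $B$ be the
even Artin group on three new vertices $a',b',c'$ with
\[
m_{a'b'}=\infty,\qquad m_{a'c'}=m_{ac},\qquad
m_{b'c'}=\begin{cases} m_{bc}&\text{if } m_{uc}=2,\\ \infty&\text{if } m_{uc}=4.\end{cases}
\]
It suffices to show that $B$ is a retract of a subgroup of index two in $\A_\Gamma$. For
then Theorem~\ref{thm-three} applies to $B$. Since $m_{a'b'}$ is infinite and $m_{a'c'}$ is
finite, it gives $m_{a'c'}=m_{b'c'}=2$, which is the assertion.

Let $\tau$ be the involution of $B\times B$ that exchanges the factors. Define
$\theta\colon\A_\Gamma\to(B\times B)\rtimes\langle\tau\rangle$ by
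\[
u\mapsto\tau,\qquad a\mapsto(a',1),\qquad b\mapsto(1,b'),\qquad
c\mapsto\begin{cases}(c',c')&\text{if } m_{uc}=2,\\ (c',1)&\text{if } m_{uc}=4,\end{cases}
\]
sending all remaining vertices to $1$. By (E1) we need only check the relations among
$u,a,b,c$.
\begin{itemize}
\item If $h=(g,1)$ or $h=(1,g)$, then $(\tau h)^2=(g,g)=(h\tau)^2$. Also $\tau$ commutes
with $(c',c')$. This gives the relations involving $u$.
\item In each coordinate of $B\times B$, a relation between two of $a,b,c$ either has one
letter replaced by $1$ or becomes a defining relation of $B$.
\end{itemize}
The subgroup $G=\theta^{-1}(B\times B)$ has index two. Let $r\colon G\to B$ be the first
coordinate of $\theta$, and define $s\colon B\to G$ by
\[
s(a')=a,\qquad s(b')=ubu^{-1},\qquad s(c')=c .
\]
This respects the relation between $a'$ and $c'$. A relation between $b'$ and $c'$ is
present only if $u$ commutes with $c$, and then its image is the relation between $b$ and
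$c$ conjugated by $u$. So $s$ is a homomorphism. Since $\theta(ubu^{-1})=(b',1)$, we have
$rs=\mathrm{id}_B$.
\end{proof}

\subsection{Arbitrary graphs}

\begin{cor}\label{cor-join}
If $\A_\Gamma$ is quasi-projective, then $\Gamma$ is a $2$-join of graphs of the forms
$\overline K_r$, $S_{2\ell}$ and $T(4,4,2)$.
\end{cor}

\begin{proof}
Let $\Delta$ be the graph on $V$ in which $a$ and $b$ are adjacent when $m_{ab}\neq 2$. Then
$\Gamma$ is the $2$-join of the subgraphs it induces on the connected components of
$\Delta$. A component with at most two vertices gives $\overline K_1$, $\overline K_2$ or
$S_{2\ell}$.

Let $U$ be a component with at least three vertices. By Theorem~\ref{thm-three}, any two
distinct edges $\{u,a\}$, $\{u,b\}$ of $\Delta$ satisfy
\[
(m_{ua},m_{ub},m_{ab})=(\infty,\infty,\infty)\quad\text{or}\quad(4,4,2).
\]
As $U$ is connected, its edges are either all labeled $\infty$ or all labeled $4$. In the
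first case any two neighbors of a vertex of $U$ are adjacent in $\Delta$, so $U$ is complete
and gives $\overline K_r$. In the second case $U$ contains vertices $u,a,b$ as in
Theorem~\ref{thm-four}. By that theorem no edge of $\Delta$ joins them to another vertex, so
$U$ gives $T(4,4,2)$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-qp}}
Corollary~\ref{cor-join} is the implication $(1)\Rightarrow(2)$. Now assume (2). We find an
affine curve $D\subset\CC^2$ with $\pi_1(\CC^2\setminus D)\cong\A_\Gamma$. This proves (1),
and adding the line at infinity to $D$ gives the curve $\cC$.

For the three basic graphs we use the following curves (cf.~\cite{ACM-artin,BC}):
\begin{equation}\label{eq-curves}
\begin{aligned}
\overline K_r&:\quad (y-1)\cdots(y-r)=0,\\
S_{2\ell}&:\quad y(y-x^\ell)=0,\\
T(4,4,2)&:\quad (y-x^2)(y-2x+1)(y+2x+1)=0.
\end{aligned}
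\end{equation}
The first complement is $\CC\times(\CC\setminus\{1,\dots,r\})$, whose group is free of rank
$r$. The other two equations are monic in $y$. By the Zariski--van Kampen theorem~\cite{vK},
the group is then the free group on the meridians in a generic vertical line, modulo the
action of the braid monodromy. Write $\sigma_i$ for the standard braid generators.

The second curve has one singular vertical line, $x=0$, with monodromy $\sigma_1^{2\ell}$.
This gives $\langle a,b\mid(ab)^\ell=(ba)^\ell\rangle$.

The third curve has tangencies over $x=\pm1$ and a node over $x=0$. It meets the line
$x=\frac12$ at $y=\frac14,0,-2$. Let $a,b,c$ be standard meridians of these points, in this
order. Follow the real $x$-axis, avoiding $0$ by a small half circle. The monodromies around
$1$, $0$ and $-1$ are $\sigma_1^4$, $\sigma_2^2$ and the conjugate of $\sigma_1^4$ by
$\sigma_2^{\pm1}$. They give the relations
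\[
(ab)^2=(ba)^2,\qquad bc=cb,\qquad (a\tilde c)^2=(\tilde ca)^2,
\]
where $\tilde c$ is a conjugate of $c$ by an element of $\langle b,c\rangle$. The second
relation makes $\tilde c=c$, so the group is $\A_{T(4,4,2)}$.

For $2$-joins we use the theorem of Oka and Sakamoto~\cite{OS}: if curves
$D_1,D_2\subset\CC^2$ of degrees $d_1,d_2$ meet in exactly $d_1d_2$ distinct points, then
\[
\pi_1(\CC^2\setminus(D_1\cup D_2))\cong
\pi_1(\CC^2\setminus D_1)\times\pi_1(\CC^2\setminus D_2).
\]
Any two reduced curves can be put in this position by applying an affine automorphism to
$D_2$. A general linear map separates their points at infinity, a general translation then
makes them transverse, and B\'ezout's theorem counts the intersections. Induction on the
number of members of the $2$-join completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-kpi1}}
By Theorem~\ref{thm-qp}, the group is the fundamental group of a product of complements of
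curves from~\eqref{eq-curves}. So it suffices to see that these three complements are
aspherical. This is clear for the first. The coordinate $y$ makes the second a fiber bundle
over $\CC^*$, with fiber $\CC$ minus $\ell$ points.

For the third, substitute $x=(s+t)/2$ and $y=st$. The three factors of the equation become
\[
-\tfrac14(s-t)^2,\qquad (s-1)(t-1),\qquad (s+1)(t+1).
\]
Thus the complement has an unramified double cover consisting of the ordered pairs of
distinct points of $\CC\setminus\{\pm1\}$ (for this braid description of the group,
see~\cite{Allcock}). The cover is a fiber bundle over $\CC\setminus\{\pm1\}$ with fiber $\CC$
minus three points, so it is aspherical.\qed

\section{An example}\label{sec-example}

Let $\Gamma$ be the complete graph on $u,a,b,c$ in which the three edges at $u$ are labeled
$4$ and the others are labeled $2$. In~\cite{BC} this graph is excluded by evaluating a
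$12\times 7$ Alexander matrix along two subtori and their intersection.

Its triangles have labels $(2,2,2)$ or $(2,4,4)$, so they all pass the test of
Theorem~\ref{thm-three}. However, the proof of Theorem~\ref{thm-four} shows that $a$, $c$
and $ubu^{-1}$ generate a retract $B\cong\ZZ^2*\ZZ$ of a subgroup of index two in
$\A_\Gamma$. For this $B$ we have $(p,q,\ell)=(1,\infty,\infty)$, so $Q$ is free on
$\alpha,\beta$ and $H=\langle\alpha\rangle$. As $H$ has infinite index,
Proposition~\ref{prop-obstruction} shows that $\A_\Gamma$ is not quasi-projective.

\begin{thebibliography}{99}

\bibitem{Allcock} D.~Allcock, \emph{Braid pictures for Artin groups},
Trans. Amer. Math. Soc. \textbf{354} (2002), 3455--3474.

\bibitem{Arapura} D.~Arapura, \emph{Geometry of cohomology support loci for local
systems.~I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{ACM-artin} E.~Artal Bartolo, J.I.~Cogolludo-Agust\'in and D.~Matei,
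\emph{Quasi-projectivity, Artin-Tits groups, and pencil maps},
Contemp. Math. \textbf{538} (2011), 113--136.

\bibitem{ACM-char} E.~Artal Bartolo, J.I.~Cogolludo-Agust\'in and D.~Matei,
\emph{Characteristic varieties of quasi-projective manifolds and orbifolds},
Geom. Topol. \textbf{17} (2013), 273--309.

\bibitem{Bauer} I.~Bauer, \emph{Irrational pencils on non-compact algebraic manifolds},
Internat. J. Math. \textbf{8} (1997), 441--450.

\bibitem{BC} R.~Blasco-Garc\'ia and J.I.~Cogolludo-Agust\'in,
\emph{Quasi-projectivity of even Artin groups},
Geom. Topol. \textbf{22} (2018), 3979--4011; arXiv:1803.05274.

\bibitem{Catanese} F.~Catanese, \emph{Fibred K\"ahler and quasi-projective groups},
Adv. Geom., special issue (2003), S13--S27.

\bibitem{CKO} F.~Catanese, J.~Keum and K.~Oguiso, \emph{Some remarks on the universal cover
of an open K3 surface}, Math. Ann. \textbf{325} (2003), 279--286.

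\bibitem{Dimca} A.~Dimca, \emph{Characteristic varieties and constructible sheaves},
Rend. Lincei Mat. Appl. \textbf{18} (2007), 365--389; arXiv:math/0702871.

\bibitem{DPS} A.~Dimca, S.~Papadima and A.I.~Suciu, \emph{Topology and geometry of
cohomology jump loci}, Duke Math. J. \textbf{148} (2009), 405--457.

\bibitem{vK} E.R.~van Kampen, \emph{On the fundamental group of an algebraic curve},
Amer. J. Math. \textbf{55} (1933), 255--260.

\bibitem{KM} M.~Kapovich and J.~Millson, \emph{On representation varieties of Artin groups,
projective arrangements and the fundamental groups of smooth complex algebraic varieties},
Publ. Math. IH\'ES \textbf{88} (1998), 5--95.

\bibitem{Katok} S.~Katok, \emph{Fuchsian groups}, University of Chicago Press, 1992.

\bibitem{LX} Y.~Liu and X.~Xu, \emph{Quasi-projectivity of weighted right-angled Artin
groups}, preprint (2026), arXiv:2609.39104.

\bibitem{LS} R.C.~Lyndon and P.E.~Schupp, \emph{Combinatorial group theory},
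Springer, 1977.

\bibitem{OS} M.~Oka and K.~Sakamoto, \emph{Product theorem of the fundamental group of a
reducible curve}, J. Math. Soc. Japan \textbf{30} (1978), 599--602.

\bibitem{Py} P.~Py, \emph{Coxeter groups and K\"ahler groups},
Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 557--566.

\bibitem{Scott} P.~Scott, \emph{The geometries of $3$-manifolds},
Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\end{thebibliography}

\end{document}
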